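\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\title{Strong conciseness away from small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A word $w$ is strongly concise in a class of profinite groups if the
  verbal subgroup $w(G)$ is finite for each group $G$ of the class in
  which $w$ has fewer than $2^{\aleph_0}$ values.  We prove that every
  word is strongly concise in nilpotent-by-abelian-by-nilpotent
  profinite groups, provided that the order of the group avoids
  finitely many primes, depending only on the word and the nilpotency
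  classes.  In particular, for almost all primes $p$, a given word is
  strongly concise in the pro-$p$ groups of derived length at most
  three.

  The proof shows that word maps on these groups can be interpolated:
  the value at any point is a fixed function of the values at boundedly
  many uniformly distributed points.  This rests on a new Noetherian
  property of group algebras of infinitely generated abelian groups.
  We also obtain a Schwartz--Zippel theorem for word maps, and a finite
  basis theorem for laws of torsion-free groups in boundedly many
  variables.
\end{abstract}

\maketitle

%%%%%

\section{Introduction}

A group word $w = w(x_1,\ldots,x_k)$ defines a map $G^k \to G$ on each
group~$G$.  We denote its image by $G_w$ and the subgroup generated by
$G_w$ by $w(G)$; if $G$ is profinite, $w(G)$ means the closed subgroup.
The word is \emph{concise} in a class of groups if finiteness of $G_w$
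forces finiteness of $w(G)$ within that class.  It is \emph{strongly
concise} in a class of profinite groups if the weaker assumption
$\lvert G_w \rvert < 2^{\aleph_0}$ has the same effect.

P.~Hall asked whether all words are concise in all groups.
Ivanov~\cite{Iv89} found a counterexample, whereas
Merzlyakov~\cite{Me67} had obtained a positive answer for linear groups.
The question for residually finite groups was raised by
Jaikin-Zapirain~\cite{Ja08} and Segal~\cite{Se09}; Acciarri and
Shumyatsky~\cite{AcSh26} reduced it to virtually pro-$p$ groups.  Detomi,
Klopsch and Shumyatsky~\cite{DKS20} conjectured that every word is even
strongly concise in all profinite groups.  They proved this for
multilinear commutator words, and for arbitrary words in nilpotent
groups.  The second result was extended to virtually nilpotent groups by
Detomi~\cite{De23}.  De las Heras and Zozaya~\cite{HZ25} covered linear
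profinite groups and completions of virtually abelian-by-polycyclic
groups.  Khukhro and Shumyatsky~\cite{KS23} dealt with Engel words in
finitely generated groups, and Shumyatsky~\cite{Sh24} showed that
$\lvert G_w \rvert < 2^{\aleph_0}$ always makes $w(w(G))$ finite.

Here we treat arbitrary words in soluble groups with three layers, with
no assumption of linearity or finite generation.  For $c \ge 1$ let
$\V_c$ be the variety of groups $G$ with
\[
\gamma_{c+1}\big( \gamma_{c+1}(G)' \big) = 1 .
\]
Every nilpotent-by-abelian-by-nilpotent group lies in some $\V_c$, and
$\V_1$ is the variety of soluble groups of derived length at most three.
We call a profinite group \emph{$n$-rough} if no prime $p \le n$ divides
the order of any of its finite continuous quotients.

\begin{thm}\label{thm:main}
  For every word $w$ and every $c \ge 1$ there is an integer $n$ such
  that $w$ is strongly concise in the class of $n$-rough profinite
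  groups in~$\V_c$.
\end{thm}

\begin{cor}\label{cor:pro-p}
  Let $w$ be a word.  For all but finitely many primes $p$, the word $w$
  is strongly concise in the class of soluble pro-$p$ groups of derived
  length at most three.
\end{cor}

The hypothesis on the group can be traded for one on the word, as
in~\cite[Corollary~1.3]{DKS20}, where $F/w(F)$ is required to be
nilpotent.

\begin{cor}\label{cor:words}
  Let $F$ be free of countably infinite rank, and let $w$ be a word such
  that $F/w(F)$ is nilpotent-by-abelian-by-nilpotent.  Then there is an
  integer $n$ such that $w$ is strongly concise in the class of all
  $n$-rough profinite groups.
\end{cor}

Behind Theorem~\ref{thm:main} lies a structural property of word maps.
In an $n$-rough group every element has a unique $d$th root for
$1 \le d \le n$.  By an \emph{$n$-expression} we mean a formula built from
variables by products, inverses and $d$th roots with $d \le n$.

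\begin{thm}\label{thm:interpolation}
  For every word $w = w(x_1,\ldots,x_k)$ and every $c \ge 1$ there are
  integers $n, L$ and an $n$-expression $\Phi$ in $L$ variables with the
  following property.  If $G \in \V_c$ is an $n$-rough profinite group and
  $h \in G^k$, then there are random elements $h_1,\ldots,h_L$ of $G^k$,
  each of them distributed according to Haar measure, which always
  satisfy
  \[
  w(h) = \Phi\big( w(h_1), \ldots, w(h_L) \big).
  \]
\end{thm}

The points $h_1, \ldots, h_L$ are of course not independent.
Theorem~\ref{thm:interpolation} implies that, in these groups, a word
which is trivial with probability greater than $1 - 1/L$ is a law.  In
the class of all finite groups such probability gaps can fail, already
for power words~\cite{Gap26}.  If more primes are excluded, we obtain a
much stronger conclusion, analogous to the Schwartz--Zippel lemma for
polynomials.

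\begin{thm}\label{thm:fibres}
  For every word $w = w(x_1,\ldots,x_k)$, every $c \ge 1$ and every
  $\varepsilon > 0$ there is an integer $n$ with the following property.
  If $G \in \V_c$ is finite and $n$-rough, and $w(G) \neq 1$, then every
  fibre of $w \colon G^k \to G$ has fewer than
  $\varepsilon \lvert G \rvert^k$ elements.
\end{thm}

Our method also gives a finite basis theorem.  It may be compared with
the theorems of Cohen~\cite{Co67} for metabelian groups and of
Krasil'nikov~\cite{Kr90} for nilpotent-by-abelian groups, which need no
restriction on torsion or on the number of variables.

\begin{thm}\label{thm:basis}
  Let $c, r \ge 1$ and let $W$ be a set of words in $r$ variables.  Then
  $W$ has a finite subset $W_0$ such that every torsion-free group in
  $\V_c$ satisfying the laws $W_0$ satisfies all the laws~$W$.
\end{thm}

These results fall short of the general problems mentioned above.
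Nothing is claimed about strong conciseness at the excluded primes, or
about arbitrary soluble groups of derived length four, and we do not
decide whether all words are concise in residually finite groups.  We
also give no explicit value for~$n$.

Let us outline the proof.  For a word of bounded length, the map
$t \mapsto w(hb^t)$ need not be a polynomial of bounded degree, even in
metabelian $p$-groups.  We show that it nevertheless satisfies a
recurrence of bounded order, if the points $hb^t$ may be perturbed in
lower layers of the group.  The recurrence comes from an ascending chain
condition.  The difficulty is that the group algebra of a free metabelian
group is far from Noetherian.  The key step,
Proposition~\ref{pro:abelian}, shows that the perturbations restore the
chain condition.

Several ingredients are classical.  We use Fox calculus, Hall's version
of the Hilbert basis argument~\cite{Ha54}, and the differencing method
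for functional equations that goes back to Fr\'echet.  Recovering a value
from a random line through the point is the idea behind random
self-reduction of polynomials~\cite{Li91}.

\smallskip

\noindent \emph{Notation and Organisation.}  Maps are written on the
left.  Products and powers of tuples are taken coordinatewise.  For an
abelian group $B$ we put $B_\Q = B \otimes \Q$, and we write $[a]$ for the
basis element of $\Q[B]$ corresponding to $a \in B$.  Unadorned tensor
products of vector spaces are over~$\Q$.

Section~\ref{sec:prelim} contains three auxiliary lemmas.  The chain
condition for group algebras is proved in Section~\ref{sec:algebras} and
transferred to relation modules in Section~\ref{sec:relation}.  In
Section~\ref{sec:lines} we prove Theorem~\ref{thm:basis} and derive the
recurrences.  The remaining results are deduced in
Section~\ref{sec:profinite}.

%%%%%

\section{Preliminaries}\label{sec:prelim}

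By \cite[Proposition~2.1]{DKS20}, a nowhere locally constant continuous
map between non-empty profinite spaces takes at least $2^{\aleph_0}$
values.  We use this in the following form.

\begin{lemma}\label{lem:atomic}
  Let $\mu$ be a Radon probability measure on a profinite space with
  fewer than $2^{\aleph_0}$ points.  Then there are finite sets of measure
  arbitrarily close to~$1$.
\end{lemma}

\begin{proof}
  Subtract from $\mu$ all its atoms.  If the remaining measure is
  non-zero, its support is a non-empty profinite space without isolated
  points.  The identity map of the support then contradicts the result
  just quoted.
\end{proof}

The \emph{isolator} $\sqrt{U}$ of a subgroup $U$ of a group $H$ is the
union of the subgroups $U_0 = U$ and
$U_{i+1} = \langle g \in H \mid g^d \in U_i \text{ for some } d \ge 1
\rangle$.  Suppose that $U$ is generated by a set $X$ and that
$g \in \sqrt{U}$.  By induction on $i$, there are an integer $n$, an
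$n$-expression $\Phi$ and $u_1,\ldots,u_m \in X$ such that
\begin{equation}\label{equ:expression}
  \alpha(g) = \Phi\big(\alpha(u_1),\ldots,\alpha(u_m)\big)
\end{equation}
for every homomorphism $\alpha$ from $H$ to an $n$-rough profinite group.

\begin{lemma}\label{lem:isolator}
  Let $H = L_0 \ge \ldots \ge L_s = 1$ be a normal series and let
  $U \le U^+ \le H$.  Suppose that, for $0 \le j < s$, each element of
  $U^+ \cap L_j$ has a positive power in $(U \cap L_j) L_{j+1}$.  Then
  $U^+ \le \sqrt{U}$.
\end{lemma}

\begin{proof}
  We show $U^+ \cap L_j \le \sqrt{U}$ by descending induction on~$j$.  For
  $v \in U^+ \cap L_j$ write $v^d = ul$ with $u \in U$ and
  $l \in L_{j+1}$.  Then $l \in U^+ \cap L_{j+1} \le \sqrt{U}$, and so
  $v \in \sqrt{U}$.
\end{proof}

Conca and Herzog~\cite[Lemma~3.2]{CH03} proved that ideals
$J_1,\ldots,J_d$ generated by linear forms in a polynomial ring over a
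field satisfy
\begin{equation}\label{equ:CH}
  J_1 \cdots J_d = \bigcap_{\varnothing \neq \Sigma \subseteq
    \{1,\ldots,d\}} \Big( \sum_{s \in \Sigma} J_s
  \Big)^{\lvert \Sigma \rvert}.
\end{equation}
In particular, $J_1 \cdots J_d \supseteq \bigcap_s J_s^{\,d}$.  It matters
below that the exponent does not depend on the number of variables.

\begin{lemma}\label{lem:ideals}
  Let $V_1,\ldots,V_r$ be subgroups of an abelian group $B$, and let
  $N \ge 1$.  Let $I_s$ be the ideal of $\Q[B]$ generated by all $[v]-1$
  with $v \in V_s$, and let $\mathfrak{a}$ be the ideal generated by all
  products $\prod_{s=1}^r ([v_s]-1)^N$ with $v_s \in V_s$.  Then
  $\bigcap_{s=1}^r I_s^{\,rN} \subseteq \mathfrak{a}$.
\end{lemma}

\begin{proof}
  Membership of a given element in the intersection is witnessed by
  finitely many elements of $B$, so we may assume that $B$ is finitely
  generated.  By faithful flatness it suffices to check the inclusion in
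  the completion of $\C[B]$ at each maximal ideal.  Such an ideal
  corresponds to a character $\chi \colon B \to \C^\times$.  The
  assignment $[a] \mapsto \chi(a) \exp(a)$ identifies the completion with
  the power series ring whose space of linear forms is $B \otimes \C$.

  Put $\Sigma = \{ s \mid \chi(V_s) = 1 \}$.  If $s \notin \Sigma$, then
  $[v]-1$ is a unit for some $v \in V_s$.  If $s \in \Sigma$ and
  $v \in V_s$, then $[v]-1$ is a unit multiple of the linear form $v$, so
  $I_s$ becomes the ideal $J_s$ generated by $V_s \otimes \C$.  The $N$th
  powers of the elements of $V_s$ span the $N$th symmetric power of
  $V_s \otimes \C$.  Therefore the ideal generated by $\mathfrak{a}$
  contains $\prod_{s \in \Sigma} J_s^{\,N}$.  This product contains
  $\bigcap_{s \in \Sigma} J_s^{\,rN}$, by~\eqref{equ:CH} and flatness of
  completion.
\end{proof}

%%%%%

\section{Group algebras with operators}\label{sec:algebras}

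Let $B$ be an abelian group and let $\D$ be an additive subgroup of
$\mathrm{End}(B)$ that is closed under composition.  Then $\E = 1 + \D$
is a monoid.  It acts on $\Q[B]$ by ring endomorphisms, and diagonally on
tensor products.  A subgroup of $B$ is $\E$-invariant if and only if it
is $\D$-invariant.

\begin{prop}\label{pro:abelian}
  Suppose that $B$ is a Noetherian $\Z\E$-module and that
  $B_\Q^{\otimes j}$ is a Noetherian $\Q\E$-module for every $j \ge 1$.
  Then $\Q[B]$ satisfies the ascending chain condition on $\E$-invariant
  ideals.
\end{prop}

\begin{proof}
  We prove a more general statement.  Let $V$ be an $\E$-invariant
  subgroup of $B$, let $j \ge 0$, and let $C$ be a finitely generated
  commutative $\Q$-algebra, with trivial action of~$\E$.  Put
  \[
  X(V,j,C) = B_\Q^{\otimes j} \otimes C \otimes \Q[B/V].
  \]
  By a submodule of this space we mean a subspace invariant under $C$,
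  $\Q[B/V]$ and~$\E$.  We claim that all the $X(V,j,C)$ are Noetherian.
  The proposition is the case of $X(0,0,\Q)$.

  Suppose the claim is false.  Choose $V$ maximal such that
  $X = X(V,j,C)$ is not Noetherian for some $j$ and~$C$.  Write
  $\bar B = B/V$ and
  \[
  B_0 = \{ a \in \bar B \mid \D a = 0 \}.
  \]
  Every subgroup of $B_0$ is $\E$-invariant, so $B_0$ is finitely
  generated.  Put $C' = C \otimes \Q[B_0]$ and
  $T = B_\Q^{\otimes j} \otimes C'$.  By the Hilbert basis theorem for
  modules, $T$ is Noetherian over $C' \otimes \Q\E$.  Moreover,
  $X = T \otimes_{\Q[B_0]} \Q[\bar B]$.  Choose a submodule $T_0$ of $T$
  maximal such that, with $\bar T = T/T_0$, the module
  \[
  \bar X = \bar T \otimes_{\Q[B_0]} \Q[\bar B]
  \]
  is not Noetherian.  We show that $\bar X/J$ is Noetherian for every
  non-zero submodule $J$ of $\bar X$, which is a contradiction.

  Take a non-zero element $y \in J$ and write
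  \[
  y = \sum_{i=0}^r t_i [a_i],
  \]
  where the $t_i \in \bar T$ are non-zero and the $a_i \in \bar B$ lie in
  distinct cosets of~$B_0$.  For $1 \le s \le r$ the set
  $V_s = \D(a_s - a_0)$ is a non-zero $\E$-invariant subgroup of~$\bar B$.
  Let $T_1$ be the submodule of $\bar T$ generated by $t_0$, and put
  $N = 2j+1$.  We first prove that
  \begin{equation}\label{equ:frechet}
    T_1 \cdot \prod_{s=1}^r ([v_s]-1)^N \subseteq J
    \qquad \text{for all } v_1 \in V_1, \ldots, v_r \in V_r .
  \end{equation}

  Write $v_s = \delta_s(a_s - a_0)$ with $\delta_s \in \D$, put
  $\beta_s = [v_s]$, and fix $\theta \in \E$.  For
  $\mathbf{n} = (n_1,\ldots,n_r) \in \Z^r$ the endomorphism
  $\theta_{\mathbf{n}} = \theta + \sum_s n_s \delta_s$ lies in~$\E$.  Define
  functions $Y_0, \ldots, Y_r \colon \Z^r \to \bar X$ by
  \[
  Y_i(\mathbf{n}) = \theta_{\mathbf{n}}(t_i) \,
  [\theta_{\mathbf{n}}(a_i - a_0)] .
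  \]
  Their sum is $\theta_{\mathbf{n}}(y) [-\theta_{\mathbf{n}}(a_0)]$, which
  lies in~$J$.  Each $\theta_{\mathbf{n}}(t_i)$ is a polynomial in
  $\mathbf{n}$ of degree at most $j$, because $\theta_{\mathbf{n}}$ acts on
  $T$ through its $j$th tensor power.

  Let $E_s$ denote the shift $n_s \mapsto n_s + 1$.  As a function of
  $n_s$, the term $Y_s$ is a polynomial of degree at most $j$ multiplied
  by $\beta_s^{\,n_s}$.  Hence $(E_s - \beta_s)^{j+1} Y_s = 0$.  These
  operators commute and preserve the space of $J$-valued functions.  It
  follows that $\prod_s (E_s - \beta_s)^{j+1} Y_0$ takes its values
  in~$J$.  On the other hand, $Y_0(\mathbf{n}) = \theta_{\mathbf{n}}(t_0)$
  is annihilated by every $(E_s - 1)^{j+1}$.  By the binomial theorem,
  \[
  (\beta_s - 1)^{N} = \big( (E_s - 1) - (E_s - \beta_s) \big)^{2j+1}
  \]
  lies in the ideal generated by $(E_s - 1)^{j+1}$ and
  $(E_s - \beta_s)^{j+1}$.  Consequently $\prod_s (\beta_s - 1)^N Y_0$
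  takes its values in~$J$.  Evaluating at $\mathbf{n} = 0$, we find
  $\theta(t_0) \prod_s (\beta_s - 1)^N \in J$.  The elements $\theta(t_0)$
  generate $T_1$ as a $C'$-module, so \eqref{equ:frechet} follows.

  Now let $X_1 = T_1 \, \Q[\bar B] \subseteq \bar X$.  Since $T_1 \ne 0$,
  the choice of $T_0$ shows that $\bar X/X_1$ is Noetherian.  It remains
  to treat $(X_1 + J)/J$.  For $r = 0$ this module is zero,
  by~\eqref{equ:frechet}.  For $r \ge 1$ let $I_s \subseteq \Q[\bar B]$ be
  the ideals attached to the $V_s$ in Lemma~\ref{lem:ideals}.  By that
  lemma and~\eqref{equ:frechet}, multiplication maps
  \[
  Z = T_1 \otimes \Big( \Q[\bar B] \Big/ \bigcap\nolimits_s I_s^{\,rN}
  \Big)
  \]
  onto $(X_1 + J)/J$.  This map respects the actions of $C'$,
  $\Q[\bar B]$ and $\E$, where $C'$ acts on the first tensor factor
  of~$Z$.  As the tensor product is over $\Q$, the module $Z$ embeds into
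  $\bigoplus_s T_1 \otimes (\Q[\bar B]/I_s^{\,rN})$.

  The $s$th summand has a finite filtration with factors
  $T_1 \otimes (I_s^{\,m}/I_s^{\,m+1})$.  The formula
  $u_1 \otimes \cdots \otimes u_m \otimes [a] \mapsto
  [a] \prod_i ([u_i]-1)$ defines an equivariant surjection
  \[
  (V_s)_\Q^{\otimes m} \otimes \Q[\bar B/V_s] \longrightarrow
  I_s^{\,m}/I_s^{\,m+1}.
  \]
  Thus each factor is a subquotient of $X(V',j+m,C')$, where
  $V' \supsetneq V$ is the preimage of $V_s$ in~$B$.  These modules are
  Noetherian by the choice of~$V$.  Hence so are $Z$, $(X_1+J)/J$ and
  finally $\bar X/J$.
\end{proof}

To pass to non-abelian groups we repeat Hall's argument
from~\cite{Ha54} in the presence of operators.

\begin{lemma}\label{lem:hall}
  Let $\Gamma_0 \trianglelefteq \Gamma$ with $\Gamma/\Gamma_0$ infinite
  cyclic.  Let $\E$ be a monoid of endomorphisms of $\Gamma$ that preserve
  $\Gamma_0$ and induce the identity on $\Gamma/\Gamma_0$.  If
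  $\Q[\Gamma_0]$ satisfies the ascending chain condition on
  $\E$-invariant right ideals, then so does $\Q[\Gamma]$.
\end{lemma}

\begin{proof}
  Let $g$ generate $\Gamma$ modulo~$\Gamma_0$.  For an $\E$-invariant
  right ideal $J$ and $d \ge 0$, let $J_d$ be the set of coefficients
  $a_d$ of the elements $\sum_{i=0}^d a_i g^i \in J$ with all
  $a_i \in \Q[\Gamma_0]$.  This is a right ideal of $\Q[\Gamma_0]$, and
  $J_d \subseteq J_{d+1}$.  It is $\E$-invariant, since for $\varphi \in \E$
  we have $\varphi(a_d g^d) = \varphi(a_d) u g^d$ with $u \in \Gamma_0$.

  For an ascending chain $J^{(1)} \subseteq J^{(2)} \subseteq \ldots$, the
  ideals $J^{(m)}_d$ increase with both indices.  By hypothesis there is
  therefore an $m_0$ with $J^{(m)}_d = J^{(m_0)}_d$ for all $m \ge m_0$ and
  all~$d$.  By induction on $d$, every $\sum_{i=0}^d a_i g^i \in J^{(m)}$
  lies in $J^{(m_0)}$.  Each element of $J^{(m)}$ has this form after right
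  multiplication by a power of $g$, so $J^{(m)} = J^{(m_0)}$.
\end{proof}

%%%%%

\section{Relation modules}\label{sec:relation}

In this section $F$ is free on $y_1,\ldots,y_m$, and $R \le F'$ is a
normal subgroup of~$F$.  We put $K = F/R$ and indicate images in $K$ by
bars.  The elements $1, \bar y_1, \ldots, \bar y_m$ are distinct.

Let $P$ be the free left $\Z[K]$-module on $e_1,\ldots,e_m$.  The Fox
derivation $\partial \colon F \to P$ is defined by $\partial y_i = e_i$ and
$\partial(uv) = \partial u + \bar u \, \partial v$.  The module homomorphism
$\pi \colon P \to \Z[K]$ with $\pi(e_i) = \bar y_i - 1$ satisfies
$\pi \partial u = \bar u - 1$.  As is well known, $\partial$ identifies
$R/R'$ with
\[
S = \ker \pi ;
\]
see \cite[Proposition~II.5.4]{Br82}.

An endomorphism $\varphi$ of $F$ with $\varphi(R) \le R$ acts on $K$, and
it acts on $P$ by $\varphi(k e_i) = \varphi(k) \, \partial \varphi(y_i)$ for
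$k \in K$.  The latter action extends the natural one on~$S$.  We call two
such endomorphisms \emph{congruent} if they agree on~$K$.  The
endomorphisms congruent to $\varphi$ are given by
$y_i \mapsto r_i \varphi(y_i)$ with $r_i \in R$.  They act on $P$ by
\begin{equation}\label{equ:congruent}
  k e_i \longmapsto \varphi(k) \big( \partial \varphi(y_i) + s_i \big),
\end{equation}
where $s_i = \partial r_i$ is an arbitrary element of~$S$.  In particular,
the resulting maps $S \to S$ form a coset of an additive group.

The next lemma shows that passing to congruent endomorphisms can imitate
right multiplication in a group algebra.  Its proof compares $P$ with the
first term of the bar resolution.  For $j \ge 1$ let $Y_j$ be the direct
sum of $j!$ copies of $\Q[K^{2j}]$, regarded as a right
$\Q[K^{2j}]$-module.  Endomorphisms of $K$ act on it diagonally.

\begin{lemma}\label{lem:transfer}
  There are linear maps $\iota \colon S_\Q^{\otimes j} \to Y_j$ and
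  $\Theta \colon Y_j \to P_\Q^{\otimes j}$ with the following properties,
  for all $v \in S_\Q^{\otimes j}$.
  \begin{enumerate}
  \item[(i)] $\Theta(\iota v) = v$.
  \item[(ii)] If $\varphi$ is an endomorphism of $F$ preserving $R$, and
    $\gamma \in K^{2j}$, then $\Theta(\varphi(\iota v) \gamma)$ lies in the
    span of the elements $\psi(v)$ with $\psi$ congruent to~$\varphi$.
  \end{enumerate}
  For $j = 1$ the same holds with $\Z$ in place of~$\Q$.
\end{lemma}

\begin{proof}
  Choose a map $p \colon K \to P$ with $\pi p(k) = k - 1$ for all $k$, and
  with $p(1) = 0$ and $p(\bar y_i) = e_i$.  Define additive maps
  $\iota_1 \colon P \to \Z[K^2]$ and $\Theta_1 \colon \Z[K^2] \to P$ by
  \[
  \iota_1(k e_i) = (k, k \bar y_i) - (k,k), \qquad
  \Theta_1(k,k') = k \, p(k^{-1}k').
  \]
  Then $\Theta_1 \iota_1$ is the identity.  For $\gamma = (g,g') \in K^2$ we
  compute
  \[
  \Theta_1\big( \varphi(\iota_1(k e_i)) \gamma \big) = \varphi(k) \, m_i,
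  \quad \text{where }
  m_i = g \, p\big(g^{-1} \varphi(\bar y_i) g'\big) - g \, p(g^{-1} g').
  \]
  Since $\pi(m_i) = (\varphi(\bar y_i) - 1) g'$, there is $s_i \in S$ with
  \[
  m_i = \partial \varphi(y_i) + s_i + (\varphi(\bar y_i) - 1) \, p(g').
  \]
  Let $\psi_\gamma$ be an endomorphism congruent to $\varphi$ that
  corresponds to these $s_i$ in~\eqref{equ:congruent}.  For all $v \in P$
  we obtain
  \[
  \Theta_1\big( \varphi(\iota_1 v) \gamma \big)
  = \psi_\gamma(v) + \varphi(\pi v) \, p(g').
  \]
  The last term vanishes for $v \in S$.  This settles the case $j = 1$,
  over $\Z$ and over~$\Q$.

  For general $j$, index the summands of $Y_j$ by the permutations
  $\sigma \in \mathrm{Sym}(j)$, which act on tensor powers by permuting the
  factors.  Put
  \[
  \iota v = \big( \iota_1^{\otimes j}(\sigma v) \big)_\sigma, \qquad
  \Theta\big( (z_\sigma)_\sigma \big) = \frac{1}{j!} \sum_\sigma
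  \sigma^{-1} \Theta_1^{\otimes j}(z_\sigma).
  \]
  Then (i) is clear.  For $\gamma = (\gamma_1,\ldots,\gamma_j) \in (K^2)^j$,
  write $\psi_t$ for the restriction of $\psi_{\gamma_t}$ to~$S$.  By the
  case $j = 1$,
  \[
  j! \; \Theta\big( \varphi(\iota v) \gamma \big) = \sum_\sigma
  \big( \psi_{\sigma(1)} \otimes \cdots \otimes \psi_{\sigma(j)} \big) v .
  \]
  The right-hand side is the coefficient of $a_1 \cdots a_j$ in the
  homogeneous polynomial
  \[
  f(a_1,\ldots,a_j) = (a_1 \psi_1 + \cdots + a_j \psi_j)^{\otimes j} \, v .
  \]
  A homogeneous polynomial over $\Q$ that vanishes at all integral points
  with $\sum a_t = 1$ is zero.  Applying this to the composites of $f$
  with linear functionals, we see that each coefficient of $f$ lies in
  the span of the values of $f$ at those points.  At such a point,
  $\sum a_t \psi_t$ is induced by an endomorphism congruent to~$\varphi$.
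  This proves~(ii).
\end{proof}

\begin{cor}\label{cor:transfer}
  Let $\E$ be a monoid of endomorphisms of $F$ that preserve $R$, and
  suppose that $\E$ is closed under congruence.  If $\Q[K^{2j}]$ satisfies
  the ascending chain condition on $\E$-invariant right ideals, then
  $S_\Q^{\otimes j}$ is a Noetherian $\Q\E$-module.  For $j = 1$ the same
  holds with $\Z$ in place of~$\Q$.
\end{cor}

\begin{proof}
  For an $\E$-invariant subspace $U$ of $S_\Q^{\otimes j}$, let $Y(U)$ be
  the span of all $\varphi(\iota v) \gamma$ with $v \in U$, $\varphi \in \E$
  and $\gamma \in K^{2j}$.  This is an $\E$-invariant right submodule of
  $Y_j$, and Lemma~\ref{lem:transfer} gives $\Theta(Y(U)) = U$.  So a
  strictly ascending chain of subspaces $U$ yields a strictly ascending
  chain of submodules $Y(U)$.  By hypothesis the latter must be finite.
  The integral case is identical.
\end{proof}

%%%%%

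\section{Recurrence along lines}\label{sec:lines}

We now combine the two preceding sections.  Given normal subgroups
$R_2 \ge R_1$ of a free group $F$, with $\gamma_{c+1}(F) \le R_2$ and
$R_2' \le R_1$, we put $R_0 = \gamma_{c+1}(R_1)$.  By the \emph{layers} we
mean the abelian groups
\begin{equation}\label{equ:layers}
  \gamma_j(F) R_2 / \gamma_{j+1}(F) R_2, \qquad R_2/R_1, \qquad
  \gamma_j(R_1)/\gamma_{j+1}(R_1) \qquad (1 \le j \le c).
\end{equation}
They are the factors of a normal series of $F/R_0$.  Left-normed
commutation maps the $j$th tensor power of $R_1/R_1'$ onto
$\gamma_j(R_1)/\gamma_{j+1}(R_1)$.  This map commutes with all
endomorphisms of $F$ that preserve~$R_1$.

\begin{prop}\label{pro:layers}
  Let $F$ be free of finite rank, let $R_2 = \gamma_{c+1}(F)$ and
  $R_1 = R_2'$.  Let $\E$ be the monoid of endomorphisms of $F$ that induce
  the identity on $F/R_2$.  Then $X_\Q$ is a Noetherian $\Q\E$-module for
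  each layer~$X$.
\end{prop}

\begin{proof}
  The layers above $R_2$ are finitely generated groups.  Put $A = F/R_2$
  and $B = R_2/R_1$.  The group $A$ has a finite subnormal series with
  infinite cyclic factors, so the group rings of its finite direct powers
  are right Noetherian~\cite{Ha54}.  By Corollary~\ref{cor:transfer} with
  $R = R_2$, the module $B$ is Noetherian over $\Z\E$, and each
  $B_\Q^{\otimes j}$ is Noetherian over~$\Q\E$.

  By~\eqref{equ:congruent}, $\E$ acts on $B$ as $1 + \D$, where $\D$
  consists of the restrictions to $S = B$ of all module homomorphisms
  $P \to S$.  This set is closed under subtraction and composition.  For
  each $m \ge 1$ the direct power $B^m$, with the diagonal action,
  satisfies the hypotheses of Proposition~\ref{pro:abelian}: its $j$th
  rational tensor power is a finite direct sum of copies of
  $B_\Q^{\otimes j}$.

  Put $K = F/R_1$.  Then $K^m/B^m = A^m$, and $\E$ acts trivially on this
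  quotient.  By Proposition~\ref{pro:abelian} and repeated use of
  Lemma~\ref{lem:hall}, the algebra $\Q[K^m]$ satisfies the ascending chain
  condition on $\E$-invariant right ideals.  Now
  Corollary~\ref{cor:transfer} with $R = R_1$ shows that all rational
  tensor powers of $R_1/R_1'$ are Noetherian over~$\Q\E$.  This covers the
  remaining layers.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:basis}}]
  Use the notation of Proposition~\ref{pro:layers} with $F$ of rank $r$,
  so that $H = F/R_0$ is free in~$\V_c$.  For $W' \subseteq W$ let $U(W')$
  be the corresponding verbal subgroup of~$H$.  It is $\E$-invariant, and
  hence determines a $\Q\E$-submodule of each rationalised layer.  By
  Proposition~\ref{pro:layers} there is a finite set $W_0 \subseteq W$ for
  which these submodules are the same as for~$W$.
  Lemma~\ref{lem:isolator} gives $U(W) \le \sqrt{U(W_0)}$.  A homomorphism
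  from $H$ to a torsion-free group that kills $U(W_0)$ also kills its
  isolator, and the theorem follows.
\end{proof}

For a profinite group $G \in \V_c$ we write
\[
G_3 = G, \qquad G_2 = \gamma_{c+1}(G), \qquad G_1 = G_2', \qquad G_0 = 1,
\]
taking closures throughout.  Thus $\gamma_{c+1}(G_1) = 1$.

\begin{prop}\label{pro:line}
  For every word $w = w(x_1,\ldots,x_k)$ and every $c \ge 1$ there is an
  integer $n$ with the following property.  For each $i \in \{1,2,3\}$
  there are integers $t_1,\ldots,t_m$, with $1 \le t_\nu < n$, and an
  $n$-expression $\Phi_i$ such that, for every $n$-rough profinite group
  $G \in \V_c$, all $h \in G^k$ and all $b \in G_i^{\,k}$,
  \begin{equation}\label{equ:line}
    w(h) = \Phi_i\big( w(h b^{t_1} l_1), \ldots, w(h b^{t_m} l_m) \big).
  \end{equation}
  Here $l_1,\ldots,l_m$ are elements of $G_{i-1}^{\,k}$ whose coordinates
  are fixed words in $h$ and~$b$.
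\end{prop}

\begin{proof}
  We may treat each $i$ separately and take the largest~$n$.  Let $F$ be
  free on $x_1,\ldots,x_k,b_1,\ldots,b_k$, and let $D$ be the normal closure
  of $b_1,\ldots,b_k$.  Put
  \[
  R_2 = \begin{cases}
    \gamma_{c+1}(F) D & \text{if } i = 2, \\
    \gamma_{c+1}(F) & \text{otherwise,}
  \end{cases}
  \qquad
  R_1 = \begin{cases}
    R_2' D & \text{if } i = 1, \\
    R_2' & \text{otherwise,}
  \end{cases}
  \]
  and $R_0 = \gamma_{c+1}(R_1)$.  Each pair $(h,b)$ as in the statement
  defines a homomorphism $F \to G$ that maps $R_j$ into $G_j$ for
  $j = 0,1,2$.

  Let $\E$ be the monoid of endomorphisms of $F$ that induce the identity
  on $F/R_{i-1}$.  Let $\tau$ be the automorphism given by
  $x_s \mapsto x_s b_s$ and $b_s \mapsto b_s$.  Both $\E$ and $\tau$ preserve
  the series with the layers~\eqref{equ:layers}, and
  $\tau \E \tau^{-1} = \E$.  We claim that, for each layer $X$ and each
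  $v \in X_\Q$,
  \begin{equation}\label{equ:rec}
    v \in \sum_{t \ge 1} \Q\E \, \tau^t(v).
  \end{equation}

  Suppose first that $i = 3$.  By Proposition~\ref{pro:layers}, the
  submodules $\sum_{t=0}^q \Q\E \, \tau^{-t}(v)$ stabilise as $q$ grows.  So
  for large $q$ the element $\tau^{-(q+1)}(v)$ lies in the $q$th of them.
  Applying $\tau^{q+1}$ gives~\eqref{equ:rec}.

  Now let $i \le 2$, so that $D \le R_i$.  Clearly $\tau$ acts trivially on
  $F/D$, and hence on the layers above~$R_i$.  It also acts trivially on
  $D R_i'/R_i'$, because $R_i$ centralises this group.  Therefore
  $(\tau - 1)^2 = 0$ on $R_i/R_i'$, and $\tau$ is unipotent on all tensor
  powers of $R_i/R_i'$.  Since \eqref{equ:rec} holds whenever $\tau$ is
  unipotent on $X_\Q$, this settles the case $i = 1$, and the case $i = 2$
  for the layers above~$R_1$.

  Finally let $i = 2$, and apply Section~\ref{sec:relation} with
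  $R = R_1 \le F'$.  It suffices to prove~\eqref{equ:rec} for
  $v \in S_\Q^{\otimes j}$.  For $\gamma \in K^{2j}$ the element
  $\beta_\gamma = \gamma^{-1} \tau(\gamma)$ lies in the abelian group
  $(D R_1/R_1)^{2j}$, which is fixed pointwise by~$\tau$.  Hence
  $\tau^t(\gamma) = \gamma \beta_\gamma^{\,t}$.  Form the polynomial
  \[
  \prod\nolimits_\gamma (z - \beta_\gamma) = \sum\nolimits_{t \ge 0} f_t z^t,
  \]
  where $\gamma$ runs over the group elements that occur in $\iota v$.
  Then $\sum_t \tau^t(\iota v) f_t = 0$, and $f_0$ is a unit.  So $\iota v$
  lies in the right submodule generated by the $\tau^t(\iota v)$ with
  $t \ge 1$.  By Lemma~\ref{lem:transfer}, $v$ is a linear combination of
  elements $\psi(v)$, where $\psi$ is congruent to some $\tau^t$ with
  $t \ge 1$.  For such $\psi$ we have $\psi \tau^{-t} \in \E$.  The proof
  of~\eqref{equ:rec} is complete.

  In $F/R_0$ consider the subgroups
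  \[
  U = \langle \varphi \tau^t(w) \mid \varphi \in \E, \, t \ge 1 \rangle,
  \qquad
  U^+ = \langle \varphi \tau^t(w) \mid \varphi \in \E, \, t \ge 0 \rangle .
  \]
  For $\varphi \in \E$ and $t \ge 1$ we have $\varphi \tau^t(U^+) \le U$.
  Thus \eqref{equ:rec} verifies the hypothesis of
  Lemma~\ref{lem:isolator}, and $w \in \sqrt{U}$.  Each generator of $U$
  has the form $w(x b^t l)$ with $t \ge 1$ and $l \in R_{i-1}^{\,k}$.  The
  result now follows from~\eqref{equ:expression}, once $n$ is chosen large
  enough.
\end{proof}

%%%%%

\section{Profinite and finite groups}\label{sec:profinite}

Throughout this section we fix $w = w(x_1,\ldots,x_k)$ and $c$, and we let
$n$ be as in Proposition~\ref{pro:line}.  Closed subgroups and continuous
quotients of $n$-rough groups are $n$-rough.  For $1 \le t \le n$, the
$t$th power map of an $n$-rough group permutes each finite continuous
quotient, and therefore preserves Haar measure.

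\begin{proof}[Proof of Theorem~{\rm\ref{thm:interpolation}}]
  Choose $b^{(i)} \in G_i^{\,k}$, for $i = 1,2,3$, independently and
  according to Haar measure.  Apply~\eqref{equ:line} with $i = 3$ to
  $(h,b^{(3)})$.  To each of the resulting points apply~\eqref{equ:line}
  with $i = 2$ and $b^{(2)}$, and to each of the new points apply it with
  $i = 1$ and~$b^{(1)}$.  This writes $w(h)$ as a fixed $n$-expression in a
  fixed number $L$ of values.  These are taken at points of the form
  \[
  h \, (b^{(3)})^{t} \, l \, (b^{(2)})^{t'} \, l' \, (b^{(1)})^{t''},
  \qquad 1 \le t,t',t'' < n,
  \]
  where $l \in G_2^{\,k}$ depends only on $h, b^{(3)}$, and
  $l' \in G_1^{\,k}$ depends only on $h, b^{(3)}, b^{(2)}$.

  Given $b^{(3)}$ and $b^{(2)}$, such a point is uniformly distributed on
  the coset $h (b^{(3)})^t l (b^{(2)})^{t'} G_1^{\,k}$.  Given only
  $b^{(3)}$, it is therefore uniformly distributed on
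  $h (b^{(3)})^t G_2^{\,k}$.  Hence it is uniformly distributed on~$G^k$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
  Let $G \in \V_c$ be an $n$-rough profinite group with
  $\lvert G_w \rvert < 2^{\aleph_0}$.  We first show that $G_w$ is finite.
  Let $\mu$ be the image of Haar measure under $w \colon G^k \to G_w$, and
  take $L$ and $\Phi$ from Theorem~\ref{thm:interpolation}.  By
  Lemma~\ref{lem:atomic}, there is a finite set $Z \subseteq G_w$ with
  $\mu(Z) > 1 - 1/L$.  For any $h \in G^k$, the values
  $w(h_1),\ldots,w(h_L)$ all lie in $Z$ with positive probability.  Hence
  $w(h)$ belongs to the finite set $\Phi(Z,\ldots,Z)$, as required.

  Let $V$ be the abstract subgroup generated by~$G_w$.  It suffices to
  show that $V$ is finite.  Since $V$ permutes the finite set $G_w$ by
  conjugation, its centre has finite index, and $V'$ is finite by Schur's
  theorem.  We factor out $V'$, and then the finite torsion subgroup of
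  the finitely generated abelian group $V/V'$.  Thus we may assume that
  $V$ is free abelian, and we must prove that $V$ is trivial.  We write
  $V$ and its closure additively.  On the closure every $n$-expression is
  a linear form with coefficients in $\Z[1/n!]$.

  We prove by induction on $i \in \{0,1,2,3\}$ that $w$ is constant on
  every coset of~$G_i^{\,k}$.  This is trivial for $i = 0$.  Let $i \ge 1$,
  fix $h \in G^k$ and $b \in G_i^{\,k}$, and put $z(t) = w(hb^t)$ for
  $t \in \Z$.  Apply~\eqref{equ:line} to the pair $(hb^t,b)$.  By
  induction the factors $l_\nu$ may be omitted.  Clearing denominators, we
  obtain integers $M \ge 1$ and $c_1,\ldots,c_{n-1}$ such that
  \begin{equation}\label{equ:linear}
    M z(t) = \sum_{s=1}^{n-1} c_s \, z(t+s) \qquad \text{for all } t \in \Z.
  \end{equation}

  The word map is continuous with finite image, so it factors through
  $(G/H)^k$ for some open normal subgroup $H$ of~$G$.  Hence $z$ has period
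  $q = \lvert G : H \rvert$.  In $V \otimes \C$ we can write
  $z(t) = \sum_{\zeta^q = 1} \zeta^t v_\zeta$.  If $v_\zeta \neq 0$, then
  \eqref{equ:linear} shows that $\zeta$ is a root of a non-zero rational
  polynomial of degree less than~$n$.  But every prime divisor of $q$
  exceeds $n$, so every $q$th root of unity other than $1$ has degree at
  least $n$ over~$\Q$.  Therefore $z$ is constant, and $w(hb) = w(h)$.

  For $i = 3$ we conclude that $w$ is constant on $G^k$.  Thus $V$ is
  trivial.
\end{proof}

Corollary~\ref{cor:pro-p} is the case $c = 1$ of Theorem~\ref{thm:main},
applied to pro-$p$ groups with $p > n$.

\begin{proof}[Proof of Corollary~{\rm\ref{cor:words}}]
  Choose $c$ with $F/w(F) \in \V_c$.  The variety $\V_c$ is defined by a
  multilinear commutator word $v$, and $v \in w(F)$.  So $v$ is a product
  of finitely many $w$-values and their inverses.  If $G$ is an $n$-rough
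  profinite group with $\lvert G_w \rvert < 2^{\aleph_0}$, it follows that
  $\lvert G_v \rvert < 2^{\aleph_0}$.  Multilinear commutator words are
  strongly concise in all profinite groups~\cite[Theorem~1.1]{DKS20}, so
  $v(G)$ is finite.  Now apply Theorem~\ref{thm:main} to $G/v(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:fibres}}]
  If some fibre of $w$ has density at least $\varepsilon$, then the word
  $w(x) w(y)^{-1}$, in $2k$ variables, is trivial with probability at
  least~$\varepsilon^2$.  If this word is a law, then so is~$w$.  It is
  therefore enough to prove the following, for an arbitrary word $w$: if
  the prime divisors of $\lvert G \rvert$ are large enough, and $w$ is
  trivial with probability at least $\varepsilon$, then $w$ is a law
  in~$G$.

  Put $\eta = \varepsilon/8$.  By Szemer\'edi's theorem~\cite{Sz75} there is
  $N \ge n$ such that every subset of $\{1,\ldots,N\}$ with at least
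  $\eta N$ elements contains an arithmetic progression of length~$n$.
  Assume that $G \in \V_c$ is finite and $N$-rough.  Call $h \in G^k$
  \emph{$i$-good} if $w$ is trivial on the coset $h G_i^{\,k}$.

  Let $i \ge 1$, and suppose that the $(i-1)$-good tuples have density at
  least $\eta$ in a certain coset of~$G_i^{\,k}$.  We claim that every $h$
  in this coset is $(i-1)$-good, and hence $i$-good.  For random
  $b \in G_i^{\,k}$ and $1 \le t \le N$, the point $hb^t$ is uniformly
  distributed on the coset.  So, for some $b$, the tuple $hb^t$ is
  $(i-1)$-good for at least $\eta N$ of these~$t$.  Among them is a
  progression $t_0 + d, \ldots, t_0 + nd$ with $1 \le d \le N$.

  For $g \in G_{i-1}^{\,k}$ apply~\eqref{equ:line} to the pair
  $(h b^{t_0} g, \, b^d)$.  All values on the right-hand side are trivial,
  so $h b^{t_0}$ is $(i-1)$-good.  Repeating the argument, we see that
  $h b^{t_0 - sd}$ is $(i-1)$-good for all $s \ge 0$.  Since $d$ is prime to
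  $\lvert G \rvert$, one of these tuples is~$h$.  This proves the claim.

  If the $(i-1)$-good tuples have density at least $2\rho$ in $G^k$, then
  they have density at least $\rho$ in at least a proportion $\rho$ of the
  cosets of~$G_i^{\,k}$.  By the claim and induction, the $i$-good tuples
  thus have density at least $\varepsilon/2^i$ for $i = 0,1,2,3$.  In
  particular there is a $3$-good tuple, which means that $w(G) = 1$.
\end{proof}

%%%%%

\end{document}
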